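\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Strong Asymptotics for the Best Uniform Polynomial Approximation to Piecewise Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Best uniform polynomial approximation is studied for functions with finitely many algebraic singularities, including all continuous piecewise analytic functions that are not analytic. The asymptotics are shown to be governed by a boundary Nevanlinna--Pick problem whose nodes are the strongest singularities. An eigenvalue of the Pick matrix gives the second term in the formula of Bernstein and Nikolsky for the minimax error. The extremal Blaschke product gives strong asymptotics for the minimax polynomials, on and off the interval. Zeros and alternation points are described along the full sequence of degrees. For the checkmark function $|x-\alpha|$ we also locate the V-shapes and the external extremum studied by Dragnev, Legg and Orive.
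\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the polynomials $p_n$ of degree at most $n$ that minimize the uniform error
\[
E_n(f):=\|f-p_n\|=\min_{q\in\mathbb P_n}\|f-q\|
\]
on $[-1,1]$, when $f$ is smooth apart from finitely many algebraic singularities. The prototype is the checkmark function $|x-\alpha|$, $-1<\alpha<1$, whose minimax error we denote by $E_n(\alpha)$.

The leading term of the error is classical. Bernstein \cite{B1,B2} proved that $nE_n(\alpha)\to\sigma\sqrt{1-\alpha^2}$, where $\sigma=0.28016\ldots$ (see \cite{VC} for the numerical value). He and Nikolsky \cite{N} treated other exponents and several singularities, in which case only the strongest one counts; see \cite[Ch.~VII]{Timan}, and \cite{Totik} for general compact sets. Less is known about the polynomials. For $|x|^s$, Lubinsky \cite{L} proved that their rescalings at the origin converge to an extremal entire function; see also \cite{G,NPVY,Revers}. For general $f$, the theorems of Kadec \cite{K} on alternation points and of Blatt and Saff \cite{BS} on zeros concern subsequences of degrees, and Kadec's theorem can fail for the full sequence \cite{Lorentz}.

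At a fixed degree there is structure which the leading term does not show. Dragnev, Legg and Orive \cite{DLO}, continuing \cite{DLT}, proved that the graph of $E_n(\alpha)$ contains exactly $n-1$ piecewise linear notches, or \emph{V-shapes}. Between consecutive V-shapes, a critical point $w(\alpha)$ of the error travels from $1$ to $-1$ through infinity. We shall see that these are traces of a general mechanism, which determines both the second term of $E_n(f)$ and the strong asymptotics of $p_n$. To our knowledge neither was previously available, even for $|x-\alpha|$ with $\alpha\ne0$.

We now describe the setting. A \emph{model singularity} of order $s>0$ is one of the functions
\[
g(x)=|x|^s\quad(s\ne2,4,\dots),\qquad g(x)=|x|^s\sgn x\quad(s\ne1,3,\dots).
\]
Let $\sigma(g)$ be its uniform distance on $\R$ from the entire functions of exponential type at most $1$, so that $\sigma(|x|)=\sigma$. Define $\varphi=\varphi(g)$ modulo $2\pi$ by
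\begin{equation}\label{phi}
e^{i\varphi}=\pm1\ \ (g\text{ even}),\qquad e^{i\varphi}=\pm i\ \ (g\text{ odd}),\qquad \sin(\varphi+\pi s/2)>0 .
\end{equation}
A real $2\pi$-periodic function $F$ is \emph{admissible} if it is $C^\infty$ except at $J\ge1$ points $\theta_1,\dots,\theta_J$ modulo $2\pi$, and
\[
F(\theta_j+t)-a_j(t)g_j(t)\quad\text{is $C^\infty$ near }t=0,
\]
where $g_j$ is a model singularity of order $s_j$, $a_j\in C^\infty$ is real, and $a_j(0)\neq0$. We write $T_n$ for the best approximation to $F$ from the space $\mathcal T_n$ of real trigonometric polynomials of degree at most $n$, and $E_n=\|F-T_n\|$. A function $f$ on $[-1,1]$ is admissible if $F(\theta)=f(\cos\theta)$ is, and then $T_n(\theta)=p_n(\cos\theta)$. This covers the continuous non-analytic functions made of finitely many pieces analytic on closed intervals, the sums $\sum c_j|x-\alpha_j|^{s_j}$, and endpoint singularities $(1\pm x)^p$ with $p>0$ not an integer.

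Put
\[
s=\min_j s_j,\qquad \Lambda=\max\{|a_j(0)|\,\sigma(g_j):s_j=s\}.
\]
Let $\theta_1,\dots,\theta_m$ be the \emph{dominant} points, those at which this maximum is attained. For $j\le m$ set
\begin{equation}\label{data}
z_j=e^{i\theta_j},\qquad e^{i\varphi_j}=e^{i\varphi(g_j)}\sgn a_j(0),\qquad w_j=e^{in\theta_j-i\varphi_j}.
\end{equation}
Let $-\lambda_n$ be the smallest eigenvalue of the Hermitian $m\times m$ matrix
\begin{equation}\label{A}
A_{jj}=0,\qquad A_{jk}=\frac{1-w_j\overline{w_k}}{1-z_j\overline{z_k}}\quad(j\ne k).
\end{equation}
The sequence $\lambda_n$ is nonnegative and bounded. It is also the least possible value of $\max_j|B'(z_j)|$ among analytic functions $B$, bounded by $1$ in the unit disc, with boundary values $B(z_j)=w_j$. The minimum is attained by just one function $B_n$, a Blaschke product of degree less than $m$ (Lemma \ref{pick}). Our main results, Theorems \ref{second} and \ref{strong}, state that for every $\varepsilon>0$
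\begin{gather*}
E_n=\frac{\Lambda}{(n-\lambda_n)^s}\bigl(1+O(n^{-2+\varepsilon})\bigr),\\
\frac{F(\theta)-T_n(\theta)}{E_n}-\Re\bigl(e^{-in\theta}B_n(e^{i\theta})\bigr)\longrightarrow0\quad\text{in }L^2,\\
p_n\Bigl(\frac{z+z^{-1}}2\Bigr)=-\frac{E_n}{2z^n}\bigl(B_n(z)+O(n^{-1/2+\varepsilon})\bigr),\qquad 0<|z|<1 .
\end{gather*}
No degrees are excluded and no nondegeneracy is assumed.

The checkmark function illustrates the first formula. If $\alpha=\cos\vartheta$, the dominant points are $\pm\vartheta$, the data are $e^{\pm in\vartheta}$, and $\lambda_n=|\sin n\vartheta|/\sin\vartheta$. Hence
\begin{equation}\label{check}
E_n(\alpha)=\frac{\sigma\sqrt{1-\alpha^2}}{n}+\frac{\sigma\,|\sin(n\arccos\alpha)|}{n^2}+O(n^{-3+\varepsilon}).
\end{equation}
The second term has $n-1$ corners in $(-1,1)$, which is the number of V-shapes.

The mechanism is as follows. Near a dominant point the error must copy an extremal function on the line, and this fixes the phase of its oscillation. The phases at different points are reconciled by an analytic factor $B$. That factor lowers the local frequency from $n$ to $n-|B'|$, and so raises the error. Blaschke products are familiar in error curves from the Carath\'eodory--Fej\'er method \cite{GT}, which produces near-best approximations to smooth functions. Here they arise from boundary interpolation and describe the best approximation itself.

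Section 2 treats a single singularity on the line, and Section 3 collects facts about the Pick matrix and periodization. The formula for $E_n$ is proved in Section 4. Section 5 deals with the polynomials, their zeros and their alternation points. In Section 6 we return to the V-shapes.

\section{A single singularity on the real line}

The letters $C,c$ denote positive constants, and an estimate containing an exponent $M$ holds for every $M$. The \emph{spectrum} of a function is the support of its Fourier transform, that of $e^{i\xi x}$ being $\{\xi\}$. Let $\cB$ be the space of real functions of polynomial growth with spectrum in $[-1,1]$; they are entire of exponential type at most $1$. A \emph{symbol of order $p$} is a smooth function with $W^{(k)}(x)=O(|x|^{p-k})$ at infinity for every $k$. Its Fourier transform agrees with a Schwartz function outside any neighborhood of $0$.

Fix an even Schwartz function $\omega$ with spectrum in $[-\frac12,\frac12]$, such that $\widehat\omega\ge0$ and $\widehat\omega=1$ near $0$. For a model singularity $g$ put $g^\sharp=g-\omega*g$. Its Fourier transform is a symbol of order $-s-1$. Thus $g^\sharp$ is continuous, and agrees with a Schwartz function outside any neighborhood of $0$. Note that $xg$ is again a model singularity. In this section $\sigma=\sigma(g)$.

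For even $g$, the extremal function below is the one studied in \cite{L}, and a description by conformal mapping is proposed in \cite[Appendix 1]{NPVY}. A phase expansion for a different extremal problem appears in \cite{ORS}. We need precise information on the dual measure as well, and give a direct proof. The extreme point argument in it is due to de Branges \cite{dB}.

\begin{proposition}\label{model}
There are $H\in\cB$ and a real measure $\mu$ of total variation $1$, both with the parity of $g$, such that $\mu$ annihilates the bounded members of $\cB$, and $e=g-H$ satisfies $\|e\|=\sigma>0$ and $e\,d\mu=\sigma\,d|\mu|$. Moreover:
\begin{itemize}
\item[(i)] $\sigma$ is the infimum of $\|r\|$ over the rapidly decreasing $r$ with $g-r\in\cB$.
\item[(ii)] There are a real odd symbol $\eta$ of order $-1$ and an even symbol $\rho=s/(\pi x^2)+O(x^{-4})$ of order $-2$ such that, with $\psi=x+\varphi(g)+\eta$, for large $|x|$
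\[
e=\sigma\cos\psi,\qquad \mu=\rho\sum_{l\ \rm odd}e^{il\psi},\qquad |\mu|=\rho\sum_{l\ \rm even}e^{il\psi},
\]
the series being understood as distributions.
\item[(iii)] There is $e_1$ with $xg-e_1\in\cB$ and $e_1^2\le C(\sigma^2-e^2)$ on $\R$. For large $|x|$ we have $e_1=-\sigma b\sin\psi$, where $b$ is real and is a constant plus a symbol of order $-2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Write $z=x+iy$. Every competitor at finite distance from $g$ has the form $H=\omega*g+H_0$ with $H_0$ bounded on $\R$, and
\begin{equation}\label{growth}
|H_0(z)|\le\|H_0\|e^{|y|},\qquad |\omega*g(z)|\le C(1+|z|)^Ce^{|y|/2}.
\end{equation}
By normal families and symmetrization there is a minimizer $H\in\cB$ with the parity of $g$. Since $g$ is not entire, $\sigma>0$.

Let $\mathcal S$ consist of the Schwartz functions in $\cB$, and let $\sigma'\ge\sigma$ be the distance from $g^\sharp$ to $\mathcal S$. Consider the real measures with the parity of $g$ and total variation at most $1$ that annihilate $\mathcal S$ and satisfy $\int g^\sharp d\mu=\sigma'$. They form a convex weak-$*$ compact set, nonempty by the Hahn--Banach theorem. Let $\mu$ be an extreme point. A bounded $H_0\in\cB$ is the bounded pointwise limit, as $\delta\to0$, of $H_0((1-\delta)x)\omega(\delta x)/\omega(0)\in\mathcal S$, so $\mu$ annihilates it. Hence $\sigma'=\int e\,d\mu\le\sigma$. This gives (i), $\|\mu\|=1$ and $e\,d\mu=\sigma\,d|\mu|$.

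Continue $e$ to $\Re z\ge0$ as $z^s-H(z)$. It is not constant, by parity, and $e(x)\ne e(0)$ for small $x>0$. Thus $\mu$ has discrete support, and $e'$ vanishes at its positive atoms. By \eqref{growth}, the Phragm\'en--Lindel\"of theorem in the quadrants and Cauchy's estimate,
\begin{equation}\label{egrowth}
|e(z)|+|e'(z)|\le Ce^{|y|}\qquad(\Re z\ge0,\ |z|\ge1).
\end{equation}

\emph{Step 2: the Cauchy transform.} Let $\cC(z)=\int d\mu(t)/(z-t)$. If $H_0$ is bounded with spectrum in $[-1,1]$, then so are its difference quotients, whence
\begin{equation}\label{mult}
H_0(z)\cC(z)=\int\frac{H_0(t)\,d\mu(t)}{z-t}.
\end{equation}
Taking $H_0=e^{\pm iz}$ we get
\begin{equation}\label{Cbound}
|\cC(z)|\le e^{-|y|}I(z),\qquad I(z):=\int\frac{d|\mu|(t)}{|z-t|}\le\frac1{|y|}.
\end{equation}
The area mean of $I$ over the unit disc about $z$ tends to $0$ as $z\to\infty$.

Suppose $\cC(iy_0)=0$ with $y_0>0$. By \eqref{mult} at $\pm iy_0$, the measure $\mu/(t^2+y_0^2)$ annihilates the bounded members of $\cB$. Let $\beta(t)$ be $1/(t^2+y_0^2)$ minus its $|\mu|$-mean. Then $(1\pm\delta\beta)\mu$ belong to our convex set for small $\delta$, so $\beta\mu=0$ and $\mu$ has at most two atoms. This is impossible, as $\widehat\mu=0$ on $[-1,1]$. So $\cC(iy)\ne0$ for $y\neq0$.

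\emph{Step 3: two Stieltjes integrals.} The functions
\[
Q=e'\,\cC,\qquad Z=(\sigma^2-e^2)\,\cC^2
\]
are analytic for $\Re z>0$ and are $O(|z|^{s-2}+1)$ at $0$. By \eqref{egrowth} and \eqref{Cbound}, the subharmonic functions $|Q|$ and $|Z|^{1/2}$ are at most $CI$ for $|z|\ge1$, so they tend to $0$ at infinity. Cauchy's formula in the variable $z^2$ gives
\begin{equation}\label{stieltjes}
Q(z)=-\frac2\pi\int_0^\infty\frac{t\,\Im Q(it)}{z^2+t^2}\,dt,
\end{equation}
and the same formula for $Z$. By parity, $H'\cC$, $H^2$ and $\cC^2$ are real on the imaginary axis. Hence both densities decay exponentially, and
\begin{equation}\label{ImQ}
\Im Q(it)=st^{s-1}\Im\bigl(e^{i\pi s/2}\cC(it)/i\bigr).
\end{equation}
Here $\cC(it)/i$ is real for even $g$ and imaginary for odd $g$. By Step 2 and the restriction on $s$, \eqref{ImQ} never vanishes. It follows from \eqref{stieltjes} that $Q$, and with it $\cC$, has no zeros in $\Re z>0$.

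In the sector $|\arg z|\le\pi/3$, both $Q$ and $Z$ have asymptotic expansions in powers of $z^{-2}$, and $Q\sim q_0z^{-2}$ with $q_0\ne0$. An exponentially decaying density on $(0,\infty)$ is determined by its even moments, and $Z\not\equiv0$. So $Z\sim c_0z^{-2p}$ for some integer $p\ge1$ and some $c_0>0$.

\emph{Step 4: the phase.} Far out in the sector, the two analytic functions $(e\pm i\sqrt Z/\cC)/\sigma$ have product $1$. So there is an analytic $\psi$, real on the real axis, with
\[
e=\sigma\cos\psi,\qquad \sigma\sin\psi=\sqrt Z/\cC,\qquad \psi'=-Q/\sqrt Z\sim c_1z^{p-2}.
\]
We choose the root so that $c_1>0$. The first two identities, with \eqref{egrowth} and \eqref{Cbound}, show that $|\Im\psi|=y+O(\log|z|)$ on every ray $0<\arg z<\pi/3$. This forces $p=2$ and $c_1=1$. Thus $\psi=z+\varphi+\eta$ with a real constant $\varphi$ and $\eta=O(1/z)$.

Next we claim that
\begin{equation}\label{euler}
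\bigl(sH(z)-zH'(z)\bigr)\cC(z)=-s\sigma\int\frac{d|\mu|(t)}{z-t}.
\end{equation}
Since $sH-zH'=ze'-se$, the two sides have the same poles and residues. Their difference is an odd entire function, bounded by $|zQ|+CI$ in the right half-plane. By the mean value inequality it is $o(|z|)$, so it is zero. On the ray $\arg z=\pi/4$ the left side of \eqref{euler} is $zQ-sQe/e'\sim q_0/z$. Therefore $q_0=-s\sigma$, and $\Im Q(it)>0$.

On the same ray $e^{iz}H(z)\to-\frac\sigma2e^{-i\varphi}$. By \eqref{growth} and Lindel\"of's theorem for the bounded function $e^{iz}H_0$, this limit holds in every sector $\delta<\arg z<\pi-\delta$. As $H(iy)$ is real for even $g$ and imaginary for odd $g$, so is $e^{i\varphi}$. Now \eqref{euler} yields $\cC(iy)/i\sim2se^{i\varphi}e^{-y}y^{-2}$, and the positivity of \eqref{ImQ} gives \eqref{phi}.

The large positive atoms of $\mu$ are the points where $\psi\in\pi\mathbb Z$. Their masses are $Q/e''=\pi\rho\cos\psi/\psi'$, where $\rho=-Q/(\pi\sigma\psi')$. By Poisson's formula this is (ii) for $x>0$. The symbol estimates follow from analyticity in the sector, and the case $x<0$ from parity and \eqref{phi}.

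\emph{Step 5: proof of (iii).} If $\cC$ vanished at $0$, parity would give $Q(0+)=0$, contrary to \eqref{stieltjes}. So $1/\cC$ is entire. For $\Re z>0$, \eqref{stieltjes} gives $|Q|\ge|\Im Q|\ge c|xy|(1+|z|)^{-4}$. Since $1/\cC=e'/Q$, the mean value inequality for $|\cC|^{-1/2}$ shows that $|1/\cC|\le C(1+|z|)^4e^{|y|}$. Hence $1/\cC\in\cB$. Put
\[
e_1=\frac{x^2e'}s+\frac\sigma{\cC}=\Bigl(\frac{x^2}s+\frac\sigma{Q(|x|)}\Bigr)e' .
\]
Then $xg-e_1\in\cB$. Because $q_0=-s\sigma$, the function $b=(x^2/s+\sigma/Q)\psi'$ has the stated form.

It remains to check $e_1^2\le C(\sigma^2-e^2)$ near each point where $|e|=\sigma$. At a nonzero such point $e_1=0$, and $e''\ne0$ because $Q\ne0$. The origin can occur only for even $g$. There $1/\cC=O(x)$, so $e_1=O(x)$. Also $|e'|=|Q/\cC|\ge cx$ for small $x>0$, so $\sigma-|e|\ge cx^2$.
\end{proof}

We next replace the slowly varying factors $e^{\pm i\eta}$ by functions with nonnegative spectrum. Fix a Schwartz function $\omega_+$ whose Fourier transform is real, supported in $[\frac14,\frac74]$, and equal to $1$ on $[\frac12,\frac32]$.

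\begin{lemma}\label{factors}
{\rm(a)} Let $0<\delta\le1$. For real $\tau$, the function $u=(e+\tau e_1)/\sigma$ satisfies $\|u\|\le1+C\tau^2$ and
\[
u=\Re\bigl(e^{-i(x+\varphi)}U\bigr)+r .
\]
Here $U$ has spectrum in $[0,\delta]$, $U-e^{-i\eta}(1-i\tau b)$ is a Schwartz function, $r$ is rapidly decreasing, and $U$, $r$ are affine in $\tau$.

{\rm(b)} The function $V=e^{-i(x+\varphi)}(\mu*\omega_+)$ has spectrum in $[0,1]$, and $V-\rho e^{i\eta}$ is a Schwartz function. The finite measure $\mu-2\Re(e^{i(x+\varphi)}V)\,dx$ has no spectrum in $(-\frac32,\frac32)$.
\end{lemma}

\begin{proof}
(a) The bound on $u$ follows from (iii) and the Cauchy--Schwarz inequality. It suffices to construct $U$ for $\tau=0$ and $\tau=1$. With $W=e^{-i\eta}(1-i\tau b)$, the function $u-\Re(e^{-i(x+\varphi)}W)$ has compact support. On $(-\infty,-1)$ the transform $\widehat u$ equals that of $(1+\tau x)g/\sigma$, which is smooth off the origin. Hence the restriction of $\widehat W$ to $(-\infty,0)$ extends smoothly past $0$. Subtract from $\widehat W$ a Schwartz extension of this restriction, and multiply by a cutoff supported in $(-\delta,\delta)$ and equal to $1$ near $0$. The result is $\widehat U$.

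(b) The statements on spectra follow from $\widehat\mu=0$ on $[-1,1]$. We may assume that $|\psi'-1|\le\frac14$ on the support of $\rho$. For odd $l\ne1$ and $\xi$ near $[\frac14,\frac74]$ we then have $|l\psi'-\xi|\ge c|l|$. Each integration by parts in $\int x^k\rho\,e^{i(l\psi-\xi x)}dx$ gains a factor $|lx|^{-1}$. By (ii), the Fourier transform of $\mu-\rho e^{i\psi}$ is therefore smooth near $[\frac14,\frac74]$. Finally, $(\rho e^{i\psi})*\omega_+-\rho e^{i\psi}$ is a Schwartz function because $\rho e^{i\eta}$ is a symbol.
\end{proof}

\section{The Pick matrix and periodization}

For $\gamma_1,\dots,\gamma_m\ge0$ let $P=A+\operatorname{diag}(\gamma_j)$. We use the following theorem of Sarason \cite{Sarason} (see also \cite[Section 6]{AY}). The matrix $P$ is positive semidefinite if and only if there is an analytic function $B$ in the unit disc with
\begin{equation}\label{NP}
|B|\le1,\qquad B(z_j)=w_j,\qquad |B'(z_j)|\le\gamma_j\quad(j\le m),
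\end{equation}
in the sense of angular limits. We write $t_j=\theta-\theta_j$, reduced to $[-\pi,\pi]$.

\begin{lemma}\label{pick}
Let $P$ be positive semidefinite and singular. Then \eqref{NP} has exactly one solution $B$, a Blaschke product of degree less than $m$. If $v$ is a unit null vector of $P$ and
\[
h_1(z)=\sum_k\frac{v_k}{1-\overline{z_k}z},\qquad h_2(z)=\sum_k\frac{v_k\overline{w_k}}{1-\overline{z_k}z},
\]
then $h_1=Bh_2$. The functions $h_{l,j}(t)=(1-e^{it})h_l(z_je^{it})$ satisfy
\begin{equation}\label{hlocal}
h_{1,j}(t)=v_j+O(t),\qquad h_{1,j}(t)=w_je^{i\gamma_jt}h_{2,j}(t)+O(t^2)
\end{equation}
near $t=0$, and there are real $c_j=O(1)$ with
\begin{equation}\label{hsquare}
|h_1(e^{i\theta})|^2=\sum_j\frac{|v_j|^2+c_j\sin t_j}{4\sin^2(t_j/2)} .
\end{equation}
The estimates are uniform in $v$, in the $w_j$, and in bounded $\gamma_j$.
\end{lemma}

\begin{proof}
For a solution $B$, the kernel $(1-B(z)\overline{B(\zeta)})/(1-z\bar\zeta)$ is positive semidefinite. Passing to the boundary, we see that $P$ stays positive semidefinite when bordered by the row with entries $(1-B(z)\overline{w_k})/(1-z\overline{z_k})$ and $(1-|B(z)|^2)/(1-|z|^2)$. So $(v,0)$ is a null vector of the bordered matrix, which says that $h_1=Bh_2$. Thus $B$ is unique and rational of degree less than $m$. For $z=e^{i\theta}$,
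\[
\frac{1-z_j\overline{z_k}}{(1-z_j\bar z)(1-\overline{z_k}z)}=\frac i2\Bigl(\cot\frac{t_k}2-\cot\frac{t_j}2\Bigr).
\]
This gives \eqref{hsquare}, and also
\[
|h_1|^2-|h_2|^2=\frac i2\sum_{j,k}\overline{v_j}P_{jk}v_k\Bigl(\cot\frac{t_k}2-\cot\frac{t_j}2\Bigr)=0 .
\]
So $|B|=1$ on the circle. Lastly, $h_1-w_jh_2$ is regular at $z_j$, with value $\sum_{k}A_{jk}v_k=-\gamma_jv_j$. Hence $h_{1,j}-w_jh_{2,j}=i\gamma_jv_jt+O(t^2)$, and \eqref{hlocal} follows.
\end{proof}

The choice $\gamma_1=\dots=\gamma_m=\lambda_n$ gives $B_n$.

We shall pass from the line to the circle in two ways. For a decaying function $r$ and a bounded function $Y$, put
\[
r^{[N]}(t)=\sum_{l\in\mathbb Z}r\bigl(N(t+2\pi l)\bigr),\qquad
\widetilde Y(t)=\sum_{l\in\mathbb Z}\frac{4\sin^2(t/2)}{(t+2\pi l)^2}\,Y\bigl(N(t+2\pi l)\bigr).
\]
The second construction is Levitan's (see \cite{Ach}). Its weights are nonnegative and add up to $1$.

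\begin{lemma}\label{levitan}
Suppose that $Y$ has spectrum in $[0,\delta]$ and that $Y-Y_\infty$ is a symbol of order $-1$, with $Y_\infty$ constant. Then $\widetilde Y$ is a polynomial in $e^{it}$ of degree at most $\delta N+1$, and for $0<|t|\le\pi$ and $k\ge0$,
\[
\widetilde Y(t)=Y(Nt)+O(|t|/N),\qquad (\widetilde Y-Y_\infty)^{(k)}(t)=O(N^{-1}|t|^{-k-1}).
\]
\end{lemma}

\begin{proof}
The Fourier transform of $4t^{-2}\sin^2(t/2)Y(Nt)$ is continuous and vanishes outside $(-1,\delta N+1)$, so Poisson's formula gives the first claim. For the estimates we may take $Y_\infty=0$. The terms with $l\ne0$ then add up to $O(t^2/N)$, with all derivatives $O(1/N)$. The term with $l=0$ has weight $1+O(t^2)$, and $Y^{(k)}(x)=O(|x|^{-k-1})$.
\end{proof}

Let $d(\theta)$ be the distance from $\theta$ to the nearest singular point of $F$. Put $\omega_N(t)=N\omega(Nt)$ and $F^\sharp=F-\omega_N*F$.

\begin{lemma}\label{filter}
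As $N\to\infty$,
\begin{equation}\label{expand}
F^\sharp(\theta)=\sum_{j\le J}\sum_{k<M}\frac{a_j^{(k)}(0)}{k!\,N^{s_j+k}}\bigl((x^kg_j)^\sharp\bigr)^{[N]}(t_j)+O(N^{-M}).
\end{equation}
Moreover $|F^\sharp|\le C_MN^{-s}(1+Nd)^{-M}$, and $|(F^\sharp)'|/N$ obeys the same bound where $Nd\ge1$.
\end{lemma}

\begin{proof}
The difference between $F$ and the double sum taken with $N=1$ belongs to $C^M$. Since the moments of $\omega$ of positive order vanish, its contribution to $F^\sharp$ is $O(N^{-M})$, with derivative $O(N^{1-M})$. For large $N$ we have $\omega_N*\omega=\omega$. So $g^\sharp-\omega_N*g^\sharp=g-\omega_N*g=N^{-p}g^\sharp(N\,\cdot)$ for a model singularity $g$ of order $p$. This proves \eqref{expand}, and the bounds follow from it.
\end{proof}

\section{The second term of the minimax error}

\begin{theorem}\label{second}
For every admissible $F$ and every $\varepsilon>0$,
\[
E_n=\frac{\Lambda}{(n-\lambda_n)^s}\bigl(1+O(n^{-2+\varepsilon})\bigr)
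=\frac\Lambda{n^s}+\frac{s\Lambda\lambda_n}{n^{s+1}}+O(n^{-s-2+\varepsilon}).
\]
\end{theorem}

If $m\ge2$, then $\lambda_n\ge|w_1-w_2|/2$, so $\max(\lambda_n,\lambda_{n+1})\ge c$. Thus the second term is really present whenever a function on $[-1,1]$ has an interior dominant singularity.

Throughout the proof $n$ is large and $L=n^{\varepsilon/3}$, where we may assume $\varepsilon<1/4$. We begin with the upper bound.

\begin{lemma}\label{upper}
$E_n\le\Lambda(n-\lambda_n)^{-s}\bigl(1+O(L^3/n^2)\bigr)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a Blaschke product.} The zeros of $B_n$ may come arbitrarily close to the nodes, so we first adjust the diagonal of the Pick matrix. Let $\nu=L^3/n$, and let $X$ minimize
\[
\tr(AX)-\nu\sum_j\log X_{jj}
\]
over the positive semidefinite matrices of trace $1$. The first order condition says that $P=A+\operatorname{diag}(\gamma_j)$, with $\gamma_j=-\tr(AX)+m\nu-\nu/X_{jj}$, is positive semidefinite and $PX=0$. In particular
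\begin{equation}\label{gamma}
0\le\gamma_j\le\lambda_n+m\nu-\nu/X_{jj},\qquad c\nu\le X_{jj}\le1 .
\end{equation}
Let $B$ be given by Lemma \ref{pick}. Since $X$ is a convex combination of matrices $vv^*$ with $v$ a unit null vector of $P$, for each $j$ there is such a vector with $|v_j|^2\ge X_{jj}$. By \eqref{hlocal},
\begin{equation}\label{Blocal}
B(z_je^{it})=w_je^{i\gamma_jt}+O(\epsilon_j)\quad(|t|\le2L/n),\qquad \epsilon_j:=\frac{L^2}{n^2X_{jj}} .
\end{equation}
Put $N_j=n-\gamma_j$, $E=\Lambda(n-\lambda_n-m\nu)^{-s}$ and $\kappa_j=\Lambda/(EN_j^s)$. From \eqref{gamma},
\begin{equation}\label{slack}
1-C/n\le\kappa_j\le1-cL\epsilon_j .
\end{equation}
This margin will absorb the error in \eqref{Blocal}.

\emph{Step 2: the local errors.} For $j\le m$ apply Lemma \ref{factors}(a) to $g_j$, with $\delta=1/m$ and $\tau=a_j'(0)/(a_j(0)N_j)$, and multiply by $\sgn a_j(0)$. We get
\[
u_j=\Re\bigl(e^{-i(x+\varphi_j)}U_j\bigr)+r_j,\qquad \|u_j\|\le1+O(n^{-2}),
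\]
and $E\kappa_jr_j(N_jt)-(a_j(0)+a_j'(0)t)g_j(t)$ has spectrum in $[-n,n]$. Form $\widetilde U_j$ with $N=N_j$, and let
\[
\mathcal U(\theta)=\prod_{k\le m}\widetilde U_k(t_k),\qquad \Gamma_j=\prod_{k\le m,\ k\ne j}\widetilde U_k(\theta_j-\theta_k).
\]
For $|x|\ge L/2$ we have $|U_k(x)|=1+O(n^{-2})$. So $|\mathcal U|\le1+O(n^{-2})$ where $d\ge L/n$. Each factor of $\Gamma_j$ is an average of numbers $1+O(1/n)$ of modulus $1+O(n^{-2})$. Hence $\Gamma_j=1+O(1/n)$ and $|\Gamma_j|=1+O(n^{-2})$. By Lemma \ref{levitan}, $\mathcal U$ is a polynomial in $e^{i\theta}$ of degree at most $n+m$, and
\begin{equation}\label{Ulocal}
\mathcal U(\theta_j+t)=\Gamma_jU_j(N_jt)+O(L/n^2)\qquad(|t|\le L/n).
\end{equation}

For $j>m$ and $k=0,1$ choose rapidly decreasing $r_{j,k}$ with $x^kg_j-r_{j,k}\in\cB$. By Proposition \ref{model}(i) we can arrange that $|a_j(0)|\,\|r_{j,0}\|<\Lambda$ whenever $s_j=s$.

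\emph{Step 3: correction of $B$.} We make $B$ small at the non-dominant points and compensate for the $\Gamma_j$. The function
\[
q_0(z)=\frac{L^2}n\sum_{j>m}\frac{1+L/n+e^{-i\theta_j}z}{1+L/n-e^{-i\theta_j}z}
\]
has nonnegative real part in the disc, and $\Re q_0(e^{i\theta})\ge cL$ if $|t_j|\le2L/n$ for some $j>m$. Near $z_1,\dots,z_m$ it is $O(L^2/n)$, and $\Re q_0(z_j)=O(L^3/n^2)$. For $j\le m$ put
\[
\zeta_j=-\log\kappa_j+i\bigl(\arg\Gamma_j-\Im q_0(z_j)\bigr)=O(L^2/n),
\]
\[
\Phi_j(z)=\sum_{k\le m,\ k\ne j}\frac{z_k+z}{z_k-z},\qquad
q_j(z)=\frac{|\zeta_j|}{\Phi_j(z)-\Phi_j(z_j)+e^{-i\arg\zeta_j}} .
\]
As $\Re\zeta_j>0$, we have $\Re q_j\ge0$ in the disc. Also $q_j(z_j)=\zeta_j$, $q_j$ vanishes at the other nodes, and $q_j$ is analytic and $O(L^2/n)$ in fixed neighborhoods of all the nodes. Let $S_0=B\exp(-q_0-\dots-q_m)$ and
\[
S_1(\theta)=\int K(y)\,S_0\bigl(e^{i(\theta+y/n)}\bigr)\,dy ,
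\]
where $K\ge0$ is an even Schwartz function with integral $1$ and spectrum in $[-\frac12,\frac12]$. Then $|S_1|\le1$, and $S_1$ is a polynomial in $e^{i\theta}$ of degree at most $n/2$. The range $|y|>L$ contributes $O(n^{-M})$. So for $|t|\le L/n$ we have $S_1(\theta_j+t)=O(n^{-2})$ if $j>m$, while by \eqref{Blocal}
\begin{equation}\label{Slocal}
\Gamma_jS_1(\theta_j+t)=\kappa_jw_je^{i\gamma_jt}+O(\epsilon_j+L^3/n^2)\qquad(j\le m).
\end{equation}

\emph{Step 4: the trial error.} Define
\[
R_0=\Re\bigl(e^{-in\theta}S_1\,\mathcal U\bigr)+\sum_{j\le m}\kappa_jr_j^{[N_j]}(t_j)+\sum_{j>m}\sum_{k=0}^1\frac{a_j^{(k)}(0)}{E\,n^{s_j+k}}\,r_{j,k}^{[n]}(t_j).
\]
The first term lies in $\mathcal T_n$. Compare the others, multiplied by $E$, with the terms $k\le1$ of \eqref{expand} for $N=n$. For each $j$ the difference is the periodization of a rapidly decreasing function with spectrum in $[-n,n]$, so it lies in $\mathcal T_n$. Therefore $E_n\le E\|R_0\|+O(n^{-s-2})$.

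Where $d\ge L/n$ we have $|R_0|\le1+O(n^{-2})$. Within $L/n$ of a non-dominant point, $|R_0|<1$ by the choice of $r_{j,0}$. Within $L/n$ of a dominant point, \eqref{data}, \eqref{Ulocal} and \eqref{Slocal} give
\[
R_0(\theta_j+t)=\kappa_ju_j(N_jt)+O(\epsilon_j+L^3/n^2).
\]
By \eqref{slack}, $\|R_0\|\le1+O(L^3/n^2)$, and the lemma follows.
\end{proof}

For the lower bound we join the local dual measures together. From now on
\begin{equation}\label{RT}
N=n-\lambda_n,\qquad R=\frac{N^s}\Lambda(F-T_n)=T+\frac{N^s}\Lambda F^\sharp,\qquad \varkappa=\|R\|.
\end{equation}
Here $T\in\mathcal T_n$. By Lemmas \ref{upper} and \ref{filter}, $\varkappa\le1+O(L^3/n^2)$ and
\begin{equation}\label{Tbound}
|T|\le\varkappa+C_M(1+nd)^{-M}.
\end{equation}

Apply Lemma \ref{pick} with all $\gamma_j=\lambda_n$, fix a unit null vector $v$, and let
\[
h(z)=h_2(z)\sum_k\frac{\overline{v_k}\,z}{z-z_k}.
\]
On the circle, $h=h_2\overline{h_1}=|h_1|^2\overline{B_n}$. For $j\le m$ let $\rho_j$, $V_j$ be the functions attached to $g_j$ in Section 2, and let $\mu_j$ be its measure multiplied by $\sgn a_j(0)$. Put $Y_j=\pi x^2V_j/s$. Lemma \ref{levitan} applies with $Y_\infty=1$, and
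\begin{equation}\label{Ytilde}
\widetilde Y_j(t)=\frac{4\pi N^2}{s}\sin^2(t/2)\,V_j^{[N]}(t).
\end{equation}
Let $q=1+O(1/n)$ be the polynomial of degree less than $m$ such that $q(z_j)\prod_{k\ne j}\widetilde Y_k(\theta_j-\theta_k)=1$ for $j\le m$. Define
\[
G(\theta)=\frac s{\pi N}\,h(e^{i\theta})\,q(e^{i\theta})\prod_{k\le m}\widetilde Y_k(t_k).
\]
The double zeros in \eqref{Ytilde} cancel the poles of $h$, and $h(0)=0$. So $G$ has only positive frequencies, and
\begin{equation}\label{orth}
\int_{-\pi}^{\pi}T\,\Re(e^{in\theta}G)\,d\theta=0 .
\end{equation}
If $\theta_j$ is the dominant point nearest to $\theta$, then Lemma \ref{levitan} gives
\begin{equation}\label{Gform}
q\prod_{k\ne j}\widetilde Y_k(t_k)=1+O\Bigl(\frac{|t_j|}n\Bigr),\qquad
G=\frac{s\,h}{\pi N}\Bigl(Y_j(Nt_j)+O\Bigl(\frac{|t_j|}n\Bigr)\Bigr).
\end{equation}

Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\chi_j=\chi(Nt_j/L)$. Let $\Theta$ consist of the non-dominant points and the arguments of those zeros of $h$ that lie within $L/N$ of the circle. Set
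\[
\chi_0=\Bigl(1-\sum_{j\le m}\chi_j\Bigr)\prod_{\vartheta\in\Theta}\Bigl(1-\chi\bigl(N(\theta-\vartheta)/L\bigr)\Bigr),
\]
with differences reduced modulo $2\pi$. For a smooth periodic weight $u$ define
\[
D(u)=\int_{-\pi}^\pi u\,\chi_0\,\bigl(\varkappa|G|-2T\Re(e^{in\theta}G)\bigr)\,d\theta .
\]

\begin{lemma}\label{positive}
For every fixed smooth $u\ge0$ we have $D(u)\ge-Cn^{-2}$.
\end{lemma}

\begin{proof}
On the support of $\chi_0$, the point $e^{i\theta}$ is at distance at least $cL/n$ from the zeros and poles of $h$, whose number is bounded. With Lemma \ref{levitan}, this shows that $G\ne0$ and $|(\log G)^{(k)}|\le C_k(n/L)^k$ there, for $k\ge1$. Let $a=u\chi_0|G|$ and $\Psi=n\theta+\arg G$, so that $\Psi'=n(1+O(1/L))$. For $|l|\ge2$ and $|k|\le n$, each integration by parts in $\int a\,e^{i(l\Psi+k\theta)}d\theta$ gains a factor $(L|l|)^{-1}$. These integrals are therefore $O((n|l|)^{-M})$. Poisson's formula in the variable $\Psi$ now gives
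\begin{align*}
\sum_{\Psi(\theta)\in\pi\mathbb Z}\frac{\pi a}{\Psi'}&=\sum_{l\ \rm even}\int a\,e^{il\Psi}d\theta=\int a\,d\theta+O(n^{-2}),\\
\sum_{\Psi(\theta)\in\pi\mathbb Z}\frac{\pi a}{\Psi'}\,T\cos\Psi&=\sum_{l\ \rm odd}\int aTe^{il\Psi}d\theta=2\int aT\cos\Psi\,d\theta+O(n^{-2}).
\end{align*}
By \eqref{Tbound}, $|T|\le\varkappa+O(n^{-M})$ on the support of $a$. Comparing the two sums proves the lemma.
\end{proof}

\begin{lemma}\label{defect}
$D(1)\le\varkappa-1+O(L/n^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the set $\Theta$ is negligible.} The functions $\chi_0$ and $1-\sum_{j\le m}\chi_j$ differ on a set of length $O(L/n)$. We claim that $h=O(1)$ on that set. This is clear near a non-dominant point. Otherwise $e^{i\theta}$ is within $3L/N$ of a zero $\zeta$ of $h$, and $|t_j|\ge L/N$ for the nearest dominant point. The vanishing of $h$ at $\zeta$ forces $|v_j|\le C|\zeta-z_j|\le4C|t_j|$, so $h_1(e^{i\theta})=O(1)$. Thus $G=O(1/n)$ on this set, and replacing $\chi_0$ by $1-\sum_{j\le m}\chi_j$ changes $D(1)$ by $O(L/n^2)$. We make this replacement.

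\emph{Step 2: near the dominant points.} By \eqref{hlocal},
\[
4\sin^2(t/2)\,h(z_je^{it})=\overline{w_j}\,e^{-i\lambda_nt}|h_{1,j}(t)|^2+O(t^2).
\]
Combine this with \eqref{Ytilde}, the first part of \eqref{Gform}, and $V_j(x)=O(1/(1+x^2))$. For $\theta=\theta_j+t$ and $|t|\le2L/N$ we get
\[
e^{in\theta}G=|h_{1,j}(t)|^2\,Ne^{i(Nt+\varphi_j)}V_j(Nt)+O(1/n).
\]
Let $\Omega_j(x)=\chi(x/L)|h_{1,j}(x/N)|^2\ge0$. Up to a uniform error $O(n^{-M})$, this is a Schwartz function with spectrum in $[-\frac14,\frac14]$. The function $T(\theta_j+x/N)$ has spectrum in $[-n/N,n/N]$. So the last statement of Lemma \ref{factors}(b) yields
\[
2\int\chi_jT\Re(e^{in\theta}G)\,d\theta=\int\Omega_j(x)\,T(\theta_j+x/N)\,d\mu_j(x)+O(L/n^2).
\]
For $|x|\le2L$ we have, with a bounded real $c_j'$,
\begin{gather*}
|h_{1,j}(x/N)|^2=|v_j|^2+c_j'x/N+O(x^2/n^2),\\
N^sF^\sharp(\theta_j+x/N)=a_j(0)g_j^\sharp(x)+N^{-1}a_j'(0)(xg_j)^\sharp(x)+O(n^{-2}).
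\end{gather*}
Now $\int a_j(0)g_j^\sharp\,d\mu_j=\Lambda$, whereas $\mu_j$ annihilates $xg_j^\sharp$ and $(xg_j)^\sharp$ by parity. From \eqref{RT} and $|R|\le\varkappa$ we conclude that
\[
2\int\chi_jT\Re(e^{in\theta}G)\,d\theta\le\varkappa\int\Omega_j\,d|\mu_j|-|v_j|^2+O(L/n^2).
\]
Since $|\mu_j|$ is even and $\int_{|x|\le2L}x^2\,d|\mu_j|=O(L)$, we may replace $\Omega_j$ here by $|v_j|^2\chi(x/L)$. Summing over $j$ and using \eqref{orth}, we obtain
\begin{equation}\label{almost}
D(1)\le\varkappa\Bigl[\sum_j|v_j|^2\int\chi\Bigl(\frac xL\Bigr)d|\mu_j|+\int\Bigl(1-\sum_j\chi_j\Bigr)|G|\,d\theta\Bigr]-1+O\Bigl(\frac L{n^2}\Bigr).
\end{equation}

\emph{Step 3: the total mass.} It remains to show that the bracket equals $1+O(L/n^2)$. Let $\theta_j$ be the dominant point nearest to $\theta$, with $|t_j|\ge L/N$. We have $|Y_j(x)|=\pi x^2\rho_j(x)/s+O(|x|^{-M})=1+O(x^{-2})$. Hence, for every $k\le m$,
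\[
N\rho_k^{[N]}(t_k)=\frac s{\pi N}\,\frac{|Y_j(Nt_j)|}{4\sin^2(t_k/2)}+O(n^{-3}t_j^{-2}).
\]
By \eqref{hsquare} and \eqref{Gform},
\[
|G|=\sum_k\bigl(|v_k|^2+c_k\sin t_k\bigr)N\rho_k^{[N]}(t_k)+O\bigl(n^{-2}|t_j|^{-1}\bigr).
\]
The remainder integrates to $O(n^{-2}\log n)$. In the $k$th term the cutoff $1-\sum\chi_j$ may be replaced by $1-\chi_k$ at a cost $O(L/n^2)$. The part containing $\sin t_k$ is then odd and integrates to zero. Therefore
\[
\int\Bigl(1-\sum_j\chi_j\Bigr)|G|\,d\theta=\sum_k|v_k|^2\int_\R\bigl(1-\chi(x/L)\bigr)\rho_k\,dx+O(L/n^2).
\]
By Proposition \ref{model}(ii) and integration by parts, $\rho_k\,dx$ may be replaced by $d|\mu_k|$ with error $O(L^{-M})$. Since $\|\mu_k\|=1$ and $\sum|v_k|^2=1$, the bracket in \eqref{almost} is $1+O(L/n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Lemmas \ref{positive} and \ref{defect} give $\varkappa\ge1-O(L/n^2)$, and Lemma \ref{upper} gives $\varkappa\le1+O(L^3/n^2)$. By definition $E_n=\varkappa\Lambda N^{-s}$.
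\end{proof}

\section{Strong asymptotics, zeros and alternation points}

The upper and lower bounds match, so Lemma \ref{positive} is nearly an equality. This determines the minimax polynomial.

We need a local form of the Bernstein--Szeg\H o inequality. For $\mathsf p\in\mathcal T_n$ and $0<\beta<\pi$, Boas's interpolation formula \cite[Ch.~11]{Boas} reads
\[
\frac{\mathsf p'(\theta)}n\sin\beta-\mathsf p(\theta)\cos\beta=\sum_{k\in\mathbb Z}(-1)^{k-1}\frac{\sin^2\beta}{(\beta-k\pi)^2}\,\mathsf p\Bigl(\theta+\frac{k\pi-\beta}n\Bigr).
\]
The moduli of the coefficients add up to $1$ and are $O(1/(1+k^2))$. Apply this to $T$, using \eqref{Tbound}, and then to $T'/n$. We find
\begin{equation}\label{BS}
\Bigl|T+\frac{iT'}n\Bigr|\le\varkappa+\frac C{(1+nd)^{2}},\qquad
\Bigl|\frac{T'}n+\frac{iT''}{n^2}\Bigr|\le\varkappa+\frac C{(1+nd)^{2}} .
\end{equation}

\begin{theorem}\label{strong}
Let $F$ be admissible. Then
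\begin{equation}\label{L2}
\int_{-\pi}^\pi\Bigl|\frac{F(\theta)-T_n(\theta)}{E_n}-\Re\bigl(e^{-in\theta}B_n(e^{i\theta})\bigr)\Bigr|^2d\theta\longrightarrow0 .
\end{equation}
If $T_n$ is regarded as a Laurent polynomial in $z=e^{i\theta}$, then for every $\varepsilon>0$
\begin{equation}\label{outer}
-\frac{2z^nT_n}{E_n}=B_n(z)+O(n^{-1/2+\varepsilon}),
\end{equation}
uniformly on compact subsets of the unit disc.
\end{theorem}

\begin{proof}
Take $u=\prod_{j\le m}\sin^2(t_j/2)$. Then $D(u)=D(1)-D(1-u)\le CL^3/n^2$ by Lemmas \ref{upper}--\ref{defect}. The product $uh$ is a trigonometric polynomial with bounded degree and coefficients. On the support of $\chi_0$, \eqref{Gform} gives $\pi NG/s=h\,(1+O(1/(nd)))$. Replacing $\pi NG/s$ by $h$, and $\varkappa$ and $\chi_0$ by $1$, we obtain
\[
\int u\,\bigl(|h|-2T\Re(e^{in\theta}h)\bigr)\,d\theta\le CL^3/n .
\]
Let $S=e^{in\theta}(T+iT'/n)$, which is a polynomial in $z$. Integration by parts gives $\int uhS\,d\theta=2\int uhe^{in\theta}T\,d\theta+O(1/n)$. Also $h=|h|\overline{B_n}$, and by \eqref{BS}
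\[
|S-B_n|^2\le2\bigl(1-\Re(S\overline{B_n})\bigr)+C(1+nd)^{-2}+CL^3/n^2 .
\]
Consequently
\begin{equation}\label{stability}
\int_{-\pi}^\pi|\Pi\,(S-B_n)|^2\,d\theta\le\frac{CL^3}n,\qquad \Pi(z)=2^{-m}h_2(z)\prod_{j\le m}(1-\overline{z_j}z),
\end{equation}
since $|\Pi|^2=u|h|$ on the circle.

The polynomial $\Pi$ has degree less than $m$, and $\max_j|\Pi(z_j)|\ge c$. So the measure of $\{\theta:|\Pi|<\delta\}$ tends to $0$ with $\delta$, uniformly in $n$. As $S$ is bounded, $S-B_n\to0$ in $L^2$. Since $T=\Re(e^{-in\theta}S)$ and $N^sF^\sharp\to0$ in $L^2$, this proves \eqref{L2}.

Given $r_0<1$, choose a circle $|z|=r_n\in(r_0,(1+r_0)/2)$ at distance at least $c$ from the zeros of $\Pi$. On it $|\Pi|\ge c$. By \eqref{stability}, Cauchy's formula and the maximum principle, $S-B_n=O((L^3/n)^{1/2})$ for $|z|\le r_0$. If $z^nT=\sum_{l\ge0}b_lz^l$, then $S=\sum(2-l/n)b_lz^l$, so $S=2z^nT+O(1/n)$ there. Finally $T=N^s(\omega_N*F-T_n)/\Lambda$, and $z^n(\omega_N*F)$ is exponentially small for $|z|\le r_0$ because $\omega_N*F$ has degree at most $n/2$. This proves \eqref{outer}.
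\end{proof}

\begin{corollary}
Let $f$ be admissible on $[-1,1]$. Every complex neighborhood of $[-1,1]$ contains at least $n-m+1$ zeros of $p_n$ for all large $n$. The normalized zero counting measures converge to the arcsine distribution along the full sequence of degrees.
\end{corollary}

\begin{proof}
Every subsequence of $B_n$ has a further subsequence converging locally uniformly to a Blaschke product of degree less than $m$. The first claim follows from \eqref{outer} and Hurwitz's theorem. Along such a subsequence, $p_n'(x)/(np_n(x))\to(x^2-1)^{-1/2}$ outside $[-1,1]$ and a finite set. This identifies every limit of the counting measures.
\end{proof}

We now turn to the alternation points.

\begin{theorem}\label{alternation}
Let $f$ be admissible on $[-1,1]$, and let $\cos y_k$, $0\le y_0<\dots<y_{n+1}\le\pi$, be any alternation set for $f-p_n$. Then
\[
\sum_{k=0}^n\Bigl|y_{k+1}-y_k-\frac\pi n\Bigr|\le\frac Cn,\qquad \max_k\Bigl|y_k-\frac{k\pi}n\Bigr|\le\frac Cn,
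\]
and
\[
\frac1n\sum_k\bigl|e^{-iny_k}B_n(e^{iy_k})-\sgn(f-p_n)(\cos y_k)\bigr|\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Put $\ell_k=n(y_{k+1}-y_k)$ and $\delta_k=(1+nd(y_k))^{-2}$. The functions $R(\cdot/n)$ are uniformly equicontinuous, by Bernstein's inequality and \eqref{expand}. Hence $\ell_k\ge c$ and $\sum\delta_k\le C$.

We claim that $\ell_k\ge\pi-C\delta_k$. We may assume that $\ell_k\le\pi$ and that $\delta_k$ is small. At $y_k$ and $y_{k+1}$ we have $R'=0$, so $T'/n=O(\delta_k)$. By the second inequality in \eqref{BS}, $\arcsin\bigl(T'/(n(\varkappa+C\delta_k))\bigr)$ has Lipschitz constant $n$ on $[y_k,y_{k+1}]$. Thus $|T'|/n\le\varkappa\sin nt+C\delta_k$ at distance $t$ from the nearer endpoint. Integration gives $2\varkappa\le2\varkappa(1-\cos(\ell_k/2))+C\delta_k$, and the claim follows. Since
\[
\sum_{k=0}^n(\ell_k-\pi)+ny_0+n(\pi-y_{n+1})=-\pi,
\]
we get $\sum|\ell_k-\pi|+ny_0\le C$. This proves the first two estimates.

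For the last one, note that $e^{-iny_k}S(e^{iy_k})=\varkappa\sgn R(y_k)+O(\delta_k)$. For small fixed $\delta$ the intervals $[y_k,y_k+\delta/n]$ are disjoint. On each of them $S$ varies by $O(\delta)$, while the total variation of $B_n$ is less than $2\pi m$. Hence
\[
\frac1n\sum_k|S-B_n|(e^{iy_k})\le\frac1\delta\int_{-\pi}^\pi|S-B_n|\,d\theta+C\delta+\frac{2\pi m}n .
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The V-shapes and the external extremum}

Let $f(x)=|x-\alpha|$, with $\alpha=\cos\vartheta$ and $0<\vartheta<\pi$. Both singular points of $F$ are dominant. The constants in our proofs then depend only on the separation of these points, on $|a_j(0)|^{-1}$, and on bounds for finitely many derivatives of the $a_j$ and of the smooth parts of $F$. So \eqref{check} and \eqref{outer} hold uniformly for $\alpha$ in compact subsets of $(-1,1)$.

If $n\vartheta=k\pi+\tau$ with $k$ an integer and $0<\tau<\pi$, then
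\begin{equation}\label{Bcheck}
B_n(z)=(-1)^k\frac{z-a}{1-az},\qquad a=\frac{\sin\frac12(\tau-\vartheta)}{\sin\frac12(\tau+\vartheta)} .
\end{equation}
Indeed, this Blaschke factor takes the values $e^{\pm in\vartheta}$ at $e^{\pm i\vartheta}$, and its derivative there has modulus $\sin\tau/\sin\vartheta=\lambda_n$.

We use two facts from \cite{DLT,DLO}. First, $\alpha$ is the tip of a V-shape of $E_n$ precisely when there are $n+3$ alternation points, that is, when $p_{n+1}=p_n$. Second, if $\alpha$ lies in no V-shape of $E_n$ and is not a tip for $E_{n-1}$, then $\deg p_n=n$ and $f-p_n$ has exactly one critical point $w(\alpha)$ in $\R\setminus[-1,1]$.

\begin{theorem}
Let $\delta,\varepsilon>0$ and let $n$ be large.
\begin{itemize}
\item[(a)] Every tip of a V-shape of $E_n$ in $[-1+\delta,1-\delta]$ is within $O(n^{-2+\varepsilon})$ of a point $\cos(k\pi/n)$. Every such point in $[-1+\delta,1-\delta]$ is within $O(n^{-2+\varepsilon})$ of a tip.
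\item[(b)] If $|\alpha|\le1-\delta$, $|\sin n\vartheta|\ge\delta$, and $w(\alpha)$ is defined as above, then
\[
\frac1{w(\alpha)}=\frac{\alpha-\cos\tau}{1-\alpha\cos\tau}+O(n^{-1/2+\varepsilon}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is small.

(a) At a tip $E_n=E_{n+1}$, so Theorem \ref{second} gives $\lambda_{n+1}=\lambda_n+1+O(n^{-1+\varepsilon})$. On the other hand $\lambda_{n+1}\le|\alpha|\lambda_n+1$, by the addition formula for the sine. Hence $\sin n\vartheta=O(n^{-1+\varepsilon})$, which is the first claim.

Next let $\vartheta=(k\pi+y)/n$ with $|y|\le y_0$, where $y_0$ is small and fixed. By \eqref{outer} and \eqref{Bcheck}, the coefficient of $x^{n+1}$ in $p_{n+1}$ is
\[
(-1)^k2^nE_{n+1}\Bigl(\frac{\sin(y/2)}{\sin(\vartheta+y/2)}+o(1)\Bigr).
\]
It is continuous in $y$ and has opposite signs at $\pm y_0$. Where it vanishes we have a tip, and the first claim locates this tip.

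(b) Here $|a|\le r_0<1$. With $x=(z+z^{-1})/2$, differentiation of \eqref{outer} gives, for either sign,
\[
-\frac{z^{n-1}(1-z^2)}{nE_n}\bigl(p_n'(x)\mp1\bigr)=B_n(z)+O(n^{-1/2+\varepsilon}).
\]
By Rouch\'e's theorem each of these two functions has exactly one zero in $|z|\le(1+r_0)/2$. It is real and equals $a+O(n^{-1/2+\varepsilon})$. The two functions have the same nonzero value at $0$ and the same sign at $(1+r_0)/2$, so their zeros have the same sign. One of the zeros therefore corresponds to $w(\alpha)$. It remains to note that $2a/(1+a^2)=(\alpha-\cos\tau)/(1-\alpha\cos\tau)$.
\end{proof}

This accounts for the phase diagram of \cite{DLO}. As $\alpha$ increases from one point $\cos(k\pi/n)$ to the next, $\tau$ decreases from $\pi$ to $0$, and the zero of $B_n$ crosses the disc from $1$ to $-1$. Its image in the $x$-plane leaves the interval at $1$, passes through infinity when $(n-1)\vartheta\in\pi\mathbb Z$, and returns at $-1$.

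We have not shown that our remainders are best possible. The computations in \cite{VC} indicate that for $|x|$ the relative remainder in Theorem \ref{second} has exact order $n^{-2}$, and we expect the following.

\medskip
\noindent{\bf Conjecture.} Theorem \ref{second} holds with $\varepsilon=0$, and the remainder in \eqref{outer} is $O(1/n)$.

\end{document}
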